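# First passage times in tilted quasi-periodic potentials in any dimension: exact laws and their breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lifson–Jackson formula was recently derived for one-dimensional quasi-periodic potentials from the mean first passage time $\tau$ to two absorbing boundaries at $\pm L$. We treat this problem in any dimension and under a constant force $f$. For every smooth quasi-periodic potential we prove $\tau\sim L\tanh(fL/2)/(fD^*)$ as $L\to\infty$ and $f\to0$ at arbitrary relative rates, together with the Einstein relation. For Diophantine frequencies, first passage times also determine the velocity and the diffusion constant at a fixed small force. Our main result is that this fails for general frequencies, already in the plane. We give an explicit smooth quasi-periodic potential in which neither $\tau/L$ nor the velocity of the particle converges, for almost every phase and all but a discrete set of $f>0$. In particular, a forced diffusion in a bounded ergodic medium need not have a steady state.

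---

An overdamped Brownian particle in a potential $\Phi$, measured in units of $k_BT$, and under a constant force $F$ obeys
$$dX=[F-\nabla\Phi(X)]\,dt+\sqrt2\,dB,\qquad X_0=0\in\mathbb R^d, \tag{1}$$
where the free diffusion constant is set to one. For $d=1$, $F=0$ and periodic $\Phi$, Lifson and Jackson (LJ) found $D^*=1/(\langle e^{\Phi}\rangle\langle e^{-\Phi}\rangle)$ [1]. Following Ref. [2], Gong [3] obtained the same formula for sums of incommensurate cosines as the limit of $L^2/2\tau$, with $\tau$ the mean first passage time (MFPT). That work proposes higher dimensions and tilted potentials as extensions.

Without a force, higher dimensions are covered by Kozlov's homogenization theorem [4]. With a force, velocity and diffusion are understood in periodic media [5, 6] and have been computed in one-dimensional quasi-periodic ones [2]. In random media with a finite range of dependence, the velocity exists [7] and satisfies the Einstein relation [8], now with an explicit rate [9]. For general ergodic media there is a weak Einstein relation at times of order $|F|^{-2}$ [10], but Mathieu and Piatnitski note that the existence of a steady state is not known [11]. The difficulty for $d\ge2$ and $F\ne0$ is that there is no formula for the stationary density.

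We consider $\Phi(x)=V(\vartheta+\Omega x)$. Here $V$ is smooth on $\mathbb T^r=(\mathbb R/2\pi\mathbb Z)^r$, $\vartheta$ is the phase, and the $r\times d$ matrix $\Omega$ satisfies $\Omega^Tk\neq0$ for all $k\in\mathbb Z^r\setminus\{0\}$. On the torus, $\nabla$ means $\Omega^T\partial_\vartheta$ and $\langle\cdot\rangle$ is the average. The symmetric matrix $D^*$ is defined on unit vectors $e$ by
$$D_e:=e\cdot D^*e=\inf_{\chi\in C^\infty(\mathbb T^r)}\frac{\langle e^{-V}|e+\nabla\chi|^2\rangle}{\langle e^{-V}\rangle}>0,$$
which is the LJ formula when $d=1$. We write $F=fe$ with $f\ge0$. Let $T_L$ be the first time that $|e\cdot X|=L$, and let $\tau(L)=\mathbb ET_L$.

**Theorem 1 (all frequencies).** *As $L\to\infty$ and $f\to0$ in any manner, and uniformly in $\vartheta$,*
$$\tau(L)=(1+o(1))\,\frac{L\tanh(fL/2)}{fD_e}. \tag{2}$$
*More generally, $\mathbb ET_L^p/\mathbb ET_*^p\to1$ for each $p>0$, where $T_*$ is the exit time from $(-L,L)$ of a Brownian motion with diffusion constant $D_e$ and drift $fD_e$. Moreover, there is $\delta(f)\to0$ such that for $f>0$ and every $\vartheta$, almost surely,*
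$$\limsup_{t\to\infty}|X_t/t-D^*F|\le\delta(f)f. \tag{3}$$

At $f=0$ the fraction in (2) is $L^2/2D_e$, so the result of Ref. [3] is the case $d=1$, $f=0$.

**Theorem 2 (Diophantine frequencies).** *Suppose $|\Omega^Tk|\ge\gamma|k|^{-\nu}$ for some $\gamma,\nu>0$ and all $k\ne0$. For small $|F|$ there are $v(F)$ and $D(F)$, smooth in $F$ and with $v'(0)=D(0)=D^*$, such that for every phase $X_t/t\to v$ almost surely and $(X_t-vt)/\sqrt t$ converges in law to $\mathcal N(0,2D)$. For fixed small $f>0$,*
$$\tau(L)=\frac{L}{e\cdot v}+O(1),\qquad e\cdot D(F)e=\lim_{L\to\infty}\frac{L^2\operatorname{Var}T_L}{2\tau(L)^3}. \tag{4}$$

**Theorem 3 (breakdown).** *Let $d=2$, $e=(1,0)$, and let $V\in C^\infty(\mathbb T^4)$ be the potential (8) below. There are a discrete subset $\mathcal E$ of $(0,\infty)$ and a set $\Theta$ of phases of full measure with the following property. For each $f\in(0,\infty)\setminus\mathcal E$ there are distinct $v_+,v_-\in[f/2,2f]$ such that, for all $\vartheta\in\Theta$, both $1/v_\pm$ are limit points of $\tau(L)/L$, and both $v_\pm$ are almost surely limit points of $e\cdot X_t/t$.*

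Theorem 1 rests on making the scaling limit of Ref. [10] uniform in the phase. The existence statement in Theorem 2 belongs to the perturbative reducibility theory begun by Kozlov [12], and we claim no priority for it. We include a short proof because it is the counterpart of Theorem 3. The ratio in (4) is the one used for periodic potentials in Ref. [5].

The closest precedents for Theorem 3 concern one-dimensional walks with freely prescribed quasi-periodic jump probabilities. These are regular for Diophantine frequencies [13], erratic for Liouville ones [14], and can have several stationary measures [15]. In Eq. (1) the drift is restricted to a constant plus the gradient of a bounded function, and one potential must serve for all forces. Our use of two frequencies with interlaced denominators follows an idea of Yoccoz [16].

**(I)** We begin with Theorem 1. The first step is an invariance principle along arbitrary phases: if $\epsilon_j\to0$, $g_j:=F_j/\epsilon_j\to g$, and $\vartheta_j$ is any sequence, then
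$$\epsilon_jX(t/\epsilon_j^2)\ \Rightarrow\ D^*g\,t+\sqrt{2D^*}\,B_t. \tag{5}$$

At $F=0$, $X$ is a time change, at a rate bounded above and below, of the diffusion generated by $\nabla\cdot(e^{-\Phi}\nabla)$. Aronson's estimates [17] therefore give, for all phases,
$$\mathbb P\Big(\sup_{s\le t}|X_s|>R\Big)\le Ce^{-R^2/Ct}. \tag{6}$$
The Girsanov density that introduces $F$ has second moment $e^{f^2t/2}$. So (6) persists while $f^2t$ is bounded, and the processes in (5) are tight.

We may assume $\vartheta_j\to\vartheta$. The rescaled generator is $\mathcal L_j=w_j^{-1}\nabla\cdot(w_j\nabla)$, with $w_j=\exp[g_j\cdot x-V(\vartheta_j+\Omega x/\epsilon_j)]$. Kozlov's theorem [4] states that $e^{-V(\vartheta+\Omega x/\epsilon)}I$ H-converges to $\langle e^{-V}\rangle D^*$ for each fixed $\vartheta$. H-limits are unchanged by uniformly vanishing perturbations and commute with positive continuous scalar factors. Hence, on each ball, $w_jI$ H-converges to $wD^*$, where $w=e^{g\cdot x}\langle e^{-V}\rangle$. Also $w_j\rightharpoonup w$.

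Take $\varphi\in C_c^\infty$, put $\psi=w^{-1}\nabla\cdot(wD^*\nabla\varphi)$, and solve $\mathcal L_j\varphi_j=\psi$ in a large ball with zero boundary values. Then $\varphi_j\to\varphi$ weakly in $H^1$, and uniformly by the De Giorgi–Nash estimate. Apply Itô's formula to $\varphi_j$ and use (6) to enlarge the ball. Every limit process then solves the martingale problem for $w^{-1}\nabla\cdot(wD^*\nabla)$, which proves (5).

Now take any sequence $(L_j,f_j,\vartheta_j)$ as in the theorem, and a subsequence along which $fL$ converges in $[0,\infty]$.

If the limit is finite, (5) with $\epsilon=1/L$ shows that $T_L/L^2$ and $T_*/L^2$ have the same limit law. Because (5) allows arbitrary phases, the probability of moving by more than $2L$ along $e$ in time $L^2$ is bounded below from every starting point. Thus $T_L/L^2$ has uniform exponential tails, and all its moments converge.

If $\ell=fL\to\infty$, put $\xi_t=fX(t/f^2)$. By (5) and (6), uniformly in the phase,
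$$|\mathbb E\xi_1-D^*e|\le\delta(f)\to0,\qquad \mathbb E\exp\big(\sup\nolimits_{t\le1}|\xi_t|\big)\le C.$$
By the Markov property, $\xi_k-kD^*e$ is then a martingale with increments of bounded variance, plus an error of at most $\delta k$. The martingale law of large numbers gives (3), and Doob's inequality gives $f^2T_L/\ell\to1/D_e$ in probability.

For a small fixed $\lambda>0$ we also have $\mathbb Ee^{-\lambda e\cdot\xi_1}\le e^{-\lambda D_e/4}$. Hence $\mathbb P(f^2T_L>k)\le e^{\lambda\ell-\lambda D_ek/4}$, and all moments of $f^2T_L/\ell$ converge. The same statements hold for $T_*$, whose mean is the fraction in (2). This proves Theorem 1.

**(II)** We next assume the Diophantine condition, with $\nu$ an integer. Let $m>0$ and $J$ be smooth on the torus, with $\nabla\cdot J=0$. We claim that
$$\nabla\cdot(m\nabla w)-J\cdot\nabla w=\nabla\cdot g \tag{7}$$
has a unique smooth solution of zero mean for each smooth vector field $g$.

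The matrix $H_{ij}=\Delta^{-1}(\nabla_iJ_j-\nabla_jJ_i)$ is smooth and antisymmetric. The left side of (7) equals $\nabla\cdot(A\nabla w)-\langle J\rangle\cdot\nabla w$, with $A=mI-H$. Every Fourier truncation of (7) is coercive and hence solvable. Test it against $\partial_\vartheta^{2\alpha}w$. The constant drift drops out, and in Sobolev norms
$$\|\nabla w\|_s\le C_s\Big(\|g\|_s+\sum_{i=1}^s\|A\|_{C^i}\|\nabla w\|_{s-i}\Big).$$
Induction, interpolation and the Diophantine condition give
$$\|w\|_s\le C_s\big(\|g\|_{s+\nu}+\|A\|_{C^{s+\nu}}\|g\|_0\big),$$
where $C_s$ depends on $A$ only through $\min m$ and $\|A\|_{C^0}$. This proves existence and a tame estimate. The same bound, applied to differences, gives uniqueness and continuous dependence.

Now consider the map $\mathcal B(\mu,J)=\nabla\mu+e^{-\mu}J$ on pairs with $\langle\mu\rangle=0$ and $\nabla\cdot J=0$. These pairs form a tame Fréchet space, since the projection onto them is orthogonal in every Sobolev norm. The linearized equation $D\mathcal B(\mu,J)(w,J')=\beta$ is equivalent to (7) with $m=e^\mu$ and $g=m\beta$, together with $J'=m(\beta-\nabla w)+Jw$.

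The Nash–Moser theorem states that a smooth tame map whose derivatives have a continuous tame family of inverses has smooth local inverses (Ref. [18], Theorems II.3.1.1 and III.1.1.1). Since $\mathcal B(\langle V\rangle-V,0)=-\nabla V$, we can write $b:=F-\nabla V=\mathcal B(\mu,J)$ for small $F$, with $(\mu,J)$ smooth in $F$.

Rescale $m=e^\mu$ and $J$ so that $\langle m\rangle=1$. The generator $\mathcal L=\Delta+b\cdot\nabla$ satisfies $m\mathcal Lw=\nabla\cdot(m\nabla w)+J\cdot\nabla w$. By (7), $\mathcal Lw=\varphi$ has a smooth solution whenever $\varphi$ is smooth and $\langle m\varphi\rangle=0$. As in the periodic case, define
$$v=\langle mb\rangle,\qquad\mathcal L\chi=v-b,\qquad e\cdot De=\langle m|e+\nabla(e\cdot\chi)|^2\rangle.$$
Itô's formula gives $X_t=vt+M_t+O(1)$, where $M$ is a martingale whose bracket has bounded derivative. Solving one more such equation shows that this bracket is $2Dt$, plus another such martingale, plus $O(1)$. The law of large numbers and the central limit theorem follow. Equations (3) and (5) identify $v'(0)=D(0)=D^*$.

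In particular $e\cdot v>0$ for small $f>0$. The exponential martingale inequality shows that $T_L$ has exponential tails and that exit at $-L$ has probability $O(e^{-L/C})$. Therefore $(e\cdot v)T_L=L-e\cdot M_{T_L}+O(1)$ in $L^2$. Optional stopping gives the first part of (4), and also $\operatorname{Var}T_L=2(e\cdot De)L/(e\cdot v)^3+O(\sqrt L)$. This proves Theorem 2.

**(III)** We now construct the potential of Theorem 3. Fix a small $U>0$ and then a large integer $n$. Put
$$a_0=1,\qquad a_j=n^{2^{j-1}}\ \ (j\ge1),\qquad q_j=2^{a_{j+1}}\ \ (j\ge0).$$
Any fixed power of $e^{a_j}$ is negligible against $q_j$, and any fixed power of $q_j$ is negligible against $q_{j+1}$. We use these facts freely.

Points of $\mathbb T^4$ are written $(x,\theta)$ with $\theta=(\theta_0,\theta_1,\theta_2)$. A displacement $(x,y)$ in the plane shifts them by $(x,\omega y)$, so $\partial_y=\omega\cdot\partial_\theta$. We take
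$$\omega=\Big(1,\ \sum_{j=1,3,\dots}q_j^{-1},\ \sum_{j=2,4,\dots}q_j^{-1}\Big).$$
Let $p_j$ be the integer $q_j(q_j^{-1}+q_{j-2}^{-1}+\cdots)$, the sum running over positive indices. Define $z_j=k_j\cdot\theta$ as $q_j\theta_1-p_j\theta_0$ for odd $j$, and as $q_j\theta_2-p_j\theta_0$ for even $j$. In the maximum norm $|k_j|=q_j$, and
$$\epsilon_j:=\partial_yz_j\in[\,q_j/q_{j+2},\ 2q_j/q_{j+2}\,].$$
With $\eta_0=n^{-2}$, $\eta_j=a_j\epsilon_j$ for $j\ge1$, and $S=-U\sin x\sin\theta_0$, the potential is
$$V=U(1+\eta_0\cos z_1)\cos x\cos\theta_0+S\sum_{j\ge1}\eta_j\sin z_j\cos z_{j+1}. \tag{8}$$
It is smooth because $\sum_j\eta_jq_{j+1}^s<\infty$ for all $s$. We also use the truncations in which $\cos z_{N+1}$ is frozen at a value $\zeta$:
$$V_{0,\zeta}=U(1+\eta_0\zeta)\cos x\cos\theta_0,\qquad V_{N,\zeta}=V_{N-1,\cos z_N}+\zeta\eta_N\sin z_N\,S.$$

The mechanism is as follows. The force along $x$ turns the second term of (8) into a weak drift along $y$. Its primitive is an unbounded effective potential, close to $-c\sum_j a_j\cos z_j\cos z_{j+1}$ with $c>0$. This is a ferromagnetic chain with growing couplings, so the last spin that is frozen on a given length scale influences all earlier ones. Through $\cos z_1$ it changes the mobility along $x$. The five steps below prove this.

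*Step 1: the effective potential.* Let $\|\cdot\|$ be the sum of the moduli of the Fourier coefficients, with any exponential weight in the variables other than $x$. This is a Banach algebra norm. Put $|||\Phi|||=\sum_{|\alpha|\le2}\|\nabla^\alpha\Phi\|$, and let $\langle\cdot\rangle_x$ be the average over $x$. The constants in the construction below do not depend on the weight, the frequencies or the number of angles.

We allow complex $f$ in the strip $\Sigma=\{|\operatorname{Im}f|<1/2\}$. On functions with zero $x$-average, $\Gamma=(-\Delta+f\partial_x)^{-1}$ has symbol $(l^2+\xi^2+ifl)^{-1}$, where $l\neq0$ is an integer and $\xi$ is the frequency in $y$. Hence $\|\Gamma\|\le C/(1+|f|)$ and $\|\nabla\Gamma\|\le C$.

For $\langle\Phi\rangle_x=0$, consider the following equation for $h$ with $\langle h\rangle_x=0$:
$$h=\Gamma Q,\qquad Q=\nabla\cdot(\rho\nabla\Phi)-2s\rho_y+(s^2-s_y-s\Phi_y)\rho, \tag{9}$$
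where $\rho=1+h$ and $s=\langle h\Phi_y\rangle_x$. One has $\langle Q\rangle_x=0$ identically. Each term of $Q$ contains $\Phi$, and only first derivatives of $h$ occur. For small $|||\Phi|||$, Eq. (9) is therefore a contraction on $\|h\|+\|\nabla h\|\le1/2$. Its solution is $O(|||\Phi|||)$ and analytic in $(\Phi,f)$. We write
$$s[\Phi]=\langle h\Phi_y\rangle_x,\qquad u[\Phi]=f-\langle h\Phi_x\rangle_x.$$
If $\partial_yW=s$, substitution shows that $m=e^{-W}\rho$ solves the stationary Fokker–Planck equation $\Delta m-fm_x+\nabla\cdot(m\nabla\Phi)=0$. The mean velocity along $x$ in this state is $\langle ue^{-W}\rangle/\langle e^{-W}\rangle$.

At $f=0$ the solution is $\rho=e^{-\Phi}/\langle e^{-\Phi}\rangle_x$, so $u=0$ and $\langle s\rangle=0$. In general $h=\Gamma\Delta\Phi+O(|||\Phi|||^2/(1+|f|))$. By the Schwarz lemma, $|u-f|\le C|||\Phi|||^2|f|\le|f|/2$. In the same way, with $\lambda=l^2+\xi^2$,
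$$\big(f-\langle u\rangle,\ \langle s\rangle\big)=\sum_{l,k}\hat\Phi_{l,k}\hat\Phi_{-l,-k}\frac{\lambda fl\,(l,\xi)}{\lambda^2+f^2l^2}+O\Big(\frac{|||\Phi|||^3|f|}{1+|f|^2}\Big). \tag{10}$$
For $\Phi=AU\cos x\cos\theta_0+\sigma S$, with constants $A$ and $\sigma$, the sum equals $U^2f(4+f^2)^{-1}(A^2/2,\ A\sigma)$. In the unweighted norm, $V$ differs from $U\cos x\cos\theta_0$ by $O(U/n)$. Cauchy's estimate thus gives
$$c(f):=\frac{d}{d\sigma}\Big|_{\sigma=0}\langle s[V+\sigma S]\rangle=\frac{U^2f}{4+f^2}\,\big(1+O(U+1/n)\big). \tag{11}$$

*Step 2: small divisors.* For $j\ge1$,
$$|k\cdot\omega|\ge1/(2q_{j+1})\qquad\text{if }0<|k|\le\sqrt{q_j}. \tag{12}$$
To see this, write $k\cdot\omega$ as an integer plus $\sum_i k_{(i)}/q_i$, where $k_{(i)}$ alternates between the last two components of $k$. The integer and the terms with $i<j$ sum to a multiple of $1/q_{j-1}$. The rest is at most $1/(2q_{j-1})$ in modulus, so (12) holds if this multiple is nonzero. Otherwise the first nonzero remaining term has $i=j$ or $i=j+1$, and it is at least twice the sum of the later ones in modulus.

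In particular the components of $\omega$ are rationally independent. Since $\log_2q_{j+1}=(\log_2q_{j-1})^4$, Eq. (12) also gives
$$|k\cdot\omega|^{-1}\le\exp(C\log^4M)\qquad\text{if }0<|k|\le M,\ \ M\ge\sqrt{q_1}. \tag{13}$$

Let $\|\cdot\|_K$ have the weight $e^{|k|/K}$. For functions of one more angle $z$, with Fourier index $p$, let $\|\cdot\|_{K,i}$ have the weight $e^{|k|/K+i|p|}$, for $i=0,1,2$. Using (12) for $|k|\le\sqrt{q_{N+1}}$ and (13) beyond, we get
$$\|\partial_y^{-1}g\|_{2K}\le2q_{N+2}\|g\|_K\qquad\text{if }\langle g\rangle=0,\ K\le q_N^2. \tag{14}$$
Also, $k+pk_N=0$ with $p\ne0$ forces $|k|\ge q_N$. Hence
$$|\langle H(\theta,z_N)\rangle-\langle H\rangle_{\theta,z}|\le e^{-q_N/K}\|H\|_{K,0}. \tag{15}$$

*Step 3: adding one scale.* Let $\zeta$ be complex with $|\zeta|\le3$. Since $V_{N,\zeta}$ is even in $\theta$, $s[V_{N,\zeta}]$ is odd. By (14) it has a primitive $W_{N,\zeta}$ of zero mean. Put $u_{N,\zeta}=u[V_{N,\zeta}]$. We claim that for $N\ge1$, in the norm $\|\cdot\|_{q_N^2}$,
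$$\begin{aligned}W_{N,\zeta}&=W_{N-1,\cos z_N}-ca_N\zeta\cos z_N+R_N(z_N)+O(1/q_N),\\ u_{N,\zeta}&=u_{N-1,\cos z_N}+O(1/q_N).\end{aligned} \tag{16}$$
Here $R_N$ is a function of one angle, depending on $\zeta$ and $f$, whose norm with weight $e^{|p|}$ is $O(1/a_N)$.

Treat $z$ as an independent angle. Apply Step 1 to $\tilde V=V_{N-1,\cos z}+\zeta\eta_N\sin z\,S$, with $\partial_y$ replaced by $\partial_y+\epsilon\partial_z$, and call the results $h^\epsilon,s^\epsilon,u^\epsilon$. For $\epsilon=\epsilon_N$, the substitution $z=z_N$ gives the solution for $V_{N,\zeta}$, by uniqueness. For $\epsilon=0$, $z$ is only a parameter.

Let $K=q_{N-1}$. In the norm $\|\cdot\|_{K,2}$, the functions $\tilde V$ and $h^0$ and their gradients differ from $z$-independent functions by $O(\eta_{N-1})$. So $h^0$ solves the equation $(-\Delta+f\partial_x)h=Q$ at $\epsilon=\epsilon_N$ up to an error $O(\epsilon_N\eta_{N-1})$ in $\|\cdot\|_{K,1}$. By contraction, in this norm,
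$$s^{\epsilon_N}=s^0+O(\epsilon_N\eta_{N-1}),\qquad s^0=s[V_{N-1,\cos z}]+O(\eta_N).$$
The same holds for $u$, which gives the second line of (16).

The $\theta$-average of $s[V_{N-1,\cos z}]$ vanishes for each $z$. With weight $e^{|p|}$ alone, the segment from $V_{N-1,\cos z}$ to $\tilde V$ lies within $O(\eta_{N-1})$ of $V$. The definition (11) therefore gives
$$\langle s^0\rangle_\theta=c\zeta\eta_N\sin z+O(\eta_N\eta_{N-1}).$$
Consider the remainder
$$g=s^{\epsilon_N}-(\partial_y+\epsilon_N\partial_z)\big(W_{N-1,\cos z}-ca_N\zeta\cos z\big).$$
It is odd in $(\theta,z)$, and $\langle g\rangle_\theta=O(\eta_N\eta_{N-1})$. By (14), $\|W_{N-1,\cos z}\|_{2K,2}\le Cq_{N+1}$, so $\|g\|_{2K,1}\le C\epsilon_Nq_{N+1}$. The $\theta$-average of $g$ has the primitive
$$R_N=\epsilon_N^{-1}\partial_z^{-1}\langle g\rangle_\theta=O(a_N\eta_{N-1})=O(1/a_N).$$

Each other mode $(k,p)$ of $g$ has $k\ne0$, and becomes $k'=k+pk_N$ when $z=z_N$. Its new weight $e^{|k'|/q_N^2}$ is at most the square root of its old weight. Put $M=\max(|k|,|p|)$.

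- If $M\le\sqrt{q_N}$, then (12) gives $|k'\cdot\omega|\ge1/(2q_{N+1})-M\epsilon_N\ge1/(4q_{N+1})$.
- If $M>\sqrt{q_N}$ and $k'\neq0$, then $|k'|\le2M^3$. The unused square root of the weight is at least $e^{\sqrt M}$, which exceeds the bound (13).
- The modes with $k'=0$ cancel, because $g$ is odd.

These modes thus have a primitive of norm at most $C\epsilon_Nq_{N+1}^2\le1/q_N$. The constant of integration is $O(1/q_N)$ by (15). This proves (16).

We also obtain
$$\|W_{N,\zeta}\|_{q_N^2}\le Ca_N. \tag{17}$$
For $N=0$ only $\theta_0$ occurs, and there are no small divisors. For the induction step, expand $W_{N-1,\zeta}$ in powers of $\zeta$ on $|\zeta|\le3$. Since $\|\cos z_N\|_{q_N^2}\le2$, substituting $\cos z_N$ for $\zeta$ costs at most a factor $3$. Now use (16) and $a_N\ge na_{N-1}$.

*Step 4: two limiting velocities.* For $f>0$ and $\zeta\in[-1,1]$, the stationary velocity of the truncation is
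$$v_N(\zeta)=\langle u_{N,\zeta}e^{-W_{N,\zeta}}\rangle/\langle e^{-W_{N,\zeta}}\rangle\in[f/2,2f].$$
For $N=0$ we have $W=O(U^2)$. So $v_0-f$ is bounded and analytic in $f\in\Sigma$ and in $A=1+\eta_0\zeta$, for $|A|\le2$. Put $\bar v=v_0(0)$ and
$$G_N(\zeta)=(Z_N,Y_N)=\big\langle\big(1,\ (u_{N,\zeta}-\bar v)/\eta_0\big)\,e^{-W_{N,\zeta}}\big\rangle,$$
so that $v_N=\bar v+\eta_0Y_N/Z_N$. The vector $G_0$ is bounded and Lipschitz in $\zeta$, uniformly in $n$. At $f=1$, Eq. (10) gives $v_0=1-U^2A^2/10+O(U^3)$, and hence
$$G_0(\pm1)=Z_0(0)\,(1,\mp\kappa)+O(\eta_0),\qquad\kappa=U^2/5+O(U^3)>0. \tag{18}$$
Here $\kappa$ and $Z_0(0)>0$ do not depend on $n$.

Insert (16) in $G_N$, and apply (15) with $K=q_{N-1}^2$. By (17) the errors are at most $n^2e^{Ca_N}/q_N$. Therefore
$$G_N(\zeta)=\big\langle G_{N-1}(\cos z)\,e^{ca_N\zeta\cos z-R_N(z)}\big\rangle_z+O(1/a_N). \tag{19}$$

Let $\mathcal D=\{f\in\Sigma:|\arg f|<\pi/6\}$. On $\mathcal D$, Eq. (11) gives $c\ne0$ and $|\arg c|<\pi/3$. Restrict $f$ to a compact subset of $\mathcal D$; the constants in the next two displays depend on this subset and on $U$, but not on $n$. Put $\beta_j=a_j\operatorname{Re}c$ and $P_N=\prod_{j=1}^NI_0(\beta_j)\ge1$, where $I_0(w)=\langle e^{w\cos z}\rangle_z$ is the modified Bessel function. For $\zeta,\zeta'\in[-1,1]$ and $N\ge1$, Eq. (19) gives
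$$|G_N(\zeta)|\le CP_N,\qquad|G_N(\zeta)-G_N(\zeta')|\le CP_N\big(a_N|\zeta-\zeta'|+1/a_N\big).$$
Insert these bounds, or the Lipschitz bound on $G_0$, back into (19). Using $\langle(1-\cos z)e^{t\cos z}\rangle_z\le CI_0(t)/t$, we find for $\pm\zeta\in[1/2,1]$ that
$$|G_N(\zeta)-I_0(ca_N\zeta)\,G_{N-1}(\pm1)|\le Ca_N^{-1/2}I_0(\beta_N\zeta)P_{N-1}. \tag{20}$$

The function $I_0$ has no zeros in the right half-plane. Its asymptotics give $|I_0(w)|\ge I_0(\operatorname{Re}w)/2$ for large $w$ with $|\arg w|\le\pi/3$. Since $\sum_N2^Na_N^{-1/2}<\infty$, Eq. (20) shows that
$$(Z_\pm,Y_\pm)=\lim_{N\to\infty}\frac{G_N(\pm1)}{\prod_{j=1}^NI_0(ca_j)}$$
exists locally uniformly in $\mathcal D$. It is therefore analytic there.

At $f=1$, where $c$ is real, (20) gives $(Z_\pm,Y_\pm)=G_0(\pm1)+O(n^{-1/2})$. By (18), the analytic function $Z_+Z_-(Y_+Z_--Y_-Z_+)$ is nonzero at $f=1$ once $n$ is large. Its zeros in $(0,\infty)$ thus form a discrete set $\mathcal E$. For $f\in(0,\infty)\setminus\mathcal E$, the numbers $v_\pm=\bar v+\eta_0Y_\pm/Z_\pm$ are distinct. Dividing (20) by $I_0(ca_N\zeta)P_{N-1}$ gives
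$$v_N(\zeta)\to v_\pm\qquad\text{uniformly for }\pm\zeta\in[1/2,1]. \tag{21}$$

*Step 5: return to the particle.* Fix $n$ and $f>0$, and put $t=q_{N+2}^5$ and $x_s=e\cdot X_s$. We claim that for fixed $\Lambda>0$, as $N\to\infty$,
$$t^{-1}\sup_{s\le\Lambda t}\big|x_s-s\,v_N(\cos z_{N+1}(\vartheta))\big|\to0 \tag{22}$$
in probability, uniformly in $\vartheta$.

First consider the potential $V_{N,\zeta}$ with $\zeta\in[-1,1]$. Its normalized stationary density $m$ lies between $e^{-Ca_N}$ and $e^{Ca_N}$. The function $g=f-\partial_xV_{N,\zeta}-v_N(\zeta)$ satisfies $mg=\nabla\cdot(m\psi)$, where
$$m\psi=\big(\partial_x^{-1}(mg-\langle mg\rangle_x),\ \partial_y^{-1}\langle mg\rangle_x\big).$$
By (14) and (17), $|\psi|\le q_{N+2}^2$ for large $N$.

We use the Feynman–Kac argument of Ref. [19]. As a function of the initial phase, $w=\mathbb E\exp(\lambda\int_0^sg)$ satisfies
$$\frac d{ds}\langle mw^2\rangle=-2\langle m|\nabla w|^2\rangle-4\lambda\langle mw\,\psi\cdot\nabla w\rangle\le2\lambda^2q_{N+2}^4\langle mw^2\rangle.$$
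If the initial phase has density $m$, Chernoff's bound gives, for $s\le\Lambda t$ and $\delta>0$,
$$\mathbb P\Big(\Big|\int_0^sg\Big|>\delta t\Big)\le2\exp\big(-\delta^2q_{N+2}/4\Lambda\big).$$
Sum over integer $s$, use that $g$ is bounded, and add the Brownian part of $x_s$. The event $\mathcal A=\{\sup_{s\le\Lambda t}|x_s-sv_N(\zeta)|>3\delta t\}$ then has probability at most $e^{-q_{N+2}/C}$ for large $N$. The ball of radius $1/t$ about any phase $\vartheta$ has $m$-measure at least $e^{-Ca_N}t^{-4}$. It therefore contains a phase $\vartheta'$ from which $\mathcal A$ has probability $o(1)$.

Now take $\zeta=\cos z_{N+1}(\vartheta)$. Compare this process with the true one, which has potential $V$ and phase $\vartheta$. The truncations are bounded in $C^2(\mathbb T^4)$ uniformly in $N$. So at the point $(x,y)$ the two drifts differ by at most $C(1/t+\eta_{N+1}+\epsilon_{N+1}|y|)$. Both drifts are bounded. By Girsanov's theorem, the relative entropy of the two laws up to time $\Lambda t$ is at most $C(1/t+\eta_{N+1}^2t^3)$, which tends to zero. Pinsker's inequality proves (22).

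Take $L=t$ and $\Lambda=5/f$. Since $v_N\ge f/2$, Eq. (22) shows that $T_L/L-1/v_N\to0$ in probability. It also shows that, from every starting point, the particle leaves the slab within time $\Lambda L$ with probability at least $1/2$. So $T_L/L$ is uniformly integrable, and
$$\frac{\tau(L)}L-\frac1{v_N(\cos z_{N+1}(\vartheta))}\to0\qquad\text{along }L=q_{N+2}^5. \tag{23}$$

Finally, let $\Theta$ be the set of phases for which both $\cos z_j\ge1/2$ and $\cos z_j\le-1/2$ occur for infinitely many $j$. For fixed $\theta_0$ and odd $j$, either inequality can be forced by prescribing the three binary digits of $\theta_1/2\pi$ that follow position $a_{j+1}$. These blocks of digits are independent, so $\Theta$ has full measure by the Borel–Cantelli lemma.

For $\vartheta\in\Theta$, Eqs. (21) and (23) give the two limit points of $\tau(L)/L$. Equation (22) gives $x_t/t\to v_\pm$ in probability along two sequences of times, and hence almost surely along subsequences. This proves Theorem 3.

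We close with three remarks. First, two is the smallest dimension in which the breakdown can occur. For $d=1$ and $f>0$, the mean time to reach $L$ is $\int_0^Ldx\int_0^\infty e^{-fs+\Phi(x)-\Phi(x-s)}ds$. Its ratio to $L$ converges for all frequencies, by Weyl's theorem. Adding free coordinates extends Theorem 3 to every $d\ge2$.

Second, Theorem 3 settles the steady-state question of Ref. [11] in the negative. That paper considers the generator $\frac12\nabla\cdot(a\nabla)+\lambda\,ae\cdot\nabla$. A steady state there requires that time averages of bounded local functions converge almost surely in almost every environment. For $a=e^{-\Phi}I$ and $\lambda=f/2$, this process is a time change of (1) at rate $e^{-\Phi}/2$. With a uniformly distributed phase, the medium is stationary, ergodic, smooth and uniformly elliptic. A steady state would make the averages of both the drift and the clock rate converge. Then $X_t/t$ would converge, contradicting Theorem 3.

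Third, some cases are not decided here. We have not shown that $\mathcal E$ is empty. The potential (8) is smooth but is not a finite sum of cosines, and Theorem 2 does not cover large forces.

In summary, first passage times determine $D^*$ and the linear response in every smooth quasi-periodic potential, in every dimension. At a fixed force the arithmetic of the frequencies matters once $d\ge2$. In the potential (8), Eq. (3) forces $v_\pm=fD_e+o(f)$, so the Einstein relation holds even though the velocity itself does not exist.
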